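\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\ac}{\mathfrak A}
\newcommand{\kc}{\mathfrak K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\indAS}{\ind_t^{\mathrm{AS}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Families of Boutet de Monvel operators]{A short proof of the families index theorem\\ for Boutet de Monvel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Melo, Schick and Schrohe that the analytic and the topological index agree for continuous Fredholm families in the C$^*$-closure of Boutet de Monvel's algebra. One exact sequence and Bott periodicity reduce the problem to families which act by multiplication near the boundary. The direct sum of such a family with an identity operator is an elliptic family on the double, to which the Atiyah--Singer theorem applies.
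\end{abstract}

\maketitle

\begin{center}
{\footnotesize 2020 Mathematics Subject Classification: 19K56, 46L80, 58J32}
\end{center}

\section*{Introduction}

A boundary value problem on a compact manifold has two principal symbols, a matrix-valued one in the interior and an operator-valued one at the boundary. Boutet de Monvel \cite{B} placed these problems in an algebra which also contains the parametrices of the elliptic ones. He showed how to combine the two symbols into a K-theory class on the cotangent bundle of the interior whose topological index is the Fredholm index. Melo, Nest and Schrohe \cite{MNS} later determined the structure of the C$^*$-closure of the operators of order and class zero, and Melo, Schick and Schrohe \cite{MSS} derived the index theorem from that structure.

In \cite{MSSf}, see also the survey \cite{MSSs}, Melo, Schick and Schrohe extended the theorem to families. Let $Z\to Y$ be a bundle of compact manifolds with boundary over a compact Hausdorff space. Let $\ac$ be the C$^*$-algebra of continuous families of Boutet de Monvel operators, $\kc$ the ideal of compact families, and $B$ the commutative algebra of interior symbols which over the boundary depend on the base point only. They prove that a natural embedding induces an isomorphism
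\begin{equation}\label{iso}
K_*(B)\cong K_*(\ac/\kc).
\end{equation}
An invertible matrix over $B$ has a difference class on the cotangent bundle of the interior, so \eqref{iso} leads to a topological index $K_1(\ac/\kc)\to K(Y)$. Their main theorem identifies it with the analytic index.

Their proof of \eqref{iso} starts from the results of \cite{MNS} on the kernel and the image of the boundary symbol. The K-theory of the image is carried over to families by the K\"unneth formula and a Mayer--Vietoris induction over a cover of $Y$. A diagram of mapping cones and two more sequences of Mayer--Vietoris type follow. To compare the indices, they quantize a glued symbol on the double, modify the resulting operator near the boundary, and match kernel bundles.

We replace these steps by two observations. First, evaluation of the interior symbol at the conormal vectors maps both algebras in \eqref{iso} onto $C(\partial Z)$. One kernel is an ideal in the other, and the quotient consists of the continuous functions from $S^*\partial Z$ to the reduced Toeplitz algebra $\T_0$. Its K-theory vanishes by Bott periodicity, so the five lemma gives \eqref{iso}. The argument is global over $Y$. It only requires us to quantize symbols which vanish near the conormal vectors, and for these the transmission condition is automatic.

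Second, a class in $K_1(B)$ is represented by a family $f+P$, where $f$ is a matrix function and $P$ is supported in the interior. On a suitable explicit subbundle of a trivial bundle over the double, the operator $(v,w)\mapsto Pv+w$ is elliptic and is exactly $(f+P)\oplus 1$. No analytic comparison is then needed.

The theorem, the algebra $B$ and the use of the double are due to \cite{MSSf}, and our subbundle is a concrete model of their glued bundle. Reduction to operators which are bundle maps near the boundary goes back to Atiyah and Bott \cite{AB} and to \cite{B}, and extension by the identity is the excision argument of \cite{AS1}. The conormal evaluation and the use of $K_*(\T_0)=0$ appear in \cite{MNS}. Proposition~\ref{exact} is a variant for families of the structure theorems of that paper, and we prove it directly. The treatment of vector bundles follows the Morita argument of \cite[Section 1.5]{MNS}. Our contribution is the shorter route. From \cite{MSSf} we take only the setting. Otherwise we rely on the basic calculus, the Toeplitz extension, standard K-theory and the families theorem of Atiyah and Singer \cite{AS}, all of which are used in \cite{MSSf} too.

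Approaches to such index problems through deformations and groupoids are developed in \cite{ANS,DS}, and Chern character formulas for families in \cite{AM}. The method of \cite{MNS,MSS} has recently been applied to partial group actions in \cite{ESS}.

Section~\ref{single} recalls the calculus. In Section~\ref{ktheory} we introduce families and prove \eqref{iso}, and in Section~\ref{index} we prove the index theorem. Up to that point we work with matrices of scalar operators. Section~\ref{bundles} deals with arbitrary bundles over the manifold and its boundary. An appendix records two standard facts from K-theory.

\section{The calculus on one manifold}\label{single}

We refer to \cite{G,RS} for the calculus and use the conventions of \cite{RS} for the order. Let $X$ be a compact manifold with boundary $\partial X$ and interior $X^\circ$. Fix a collar with coordinates $(x',x_n)$, $0\le x_n<1$. It determines a smooth structure on the double $2X$.

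The scalar operators of order and class zero are the sums $A=P_++G$ on $L^2(X)$. Here $G$ is a singular Green operator of order and class zero, and $P_+$ is the compression to $L^2(X)$ of a classical pseudodifferential operator $P$ of order zero on $2X$. The homogeneous components $p_j$ of the local symbols of $P$ must satisfy the transmission condition
\begin{equation}\label{transmission}
D_x^\mu D_\xi^\nu p_j(x',0,0,1)=(-1)^{j-|\nu|}D_x^\mu D_\xi^\nu p_j(x',0,0,-1)
\end{equation}
for all $j,\mu,\nu$. The norm closure $\A$ of these operators is a C$^*$-algebra. It contains the multiplications by continuous functions, and the compact operators, which we denote by $\K$ on any Hilbert space.

For a bounded function $h$ on $\R$, let $h(D)_+$ be the compression of the Fourier multiplier $h(D)$ to $L^2(\R_+)$. The interior symbol of $A$ is $\sigma(A)=p_0|_{S^*X}$. Its boundary symbol is
\begin{equation}\label{gamma}
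\gamma(A)(x',\xi')=p_0(x',0,\xi',D)_++g_0(x',\xi',D),\qquad (x',\xi')\in S^*\partial X.
\end{equation}
The last term is a compact operator on $L^2(\R_+)$ and vanishes if $G=0$. Both symbols are $*$-homomorphisms, and by \cite[2.3.4.4, Theorem 1]{RS}
\begin{equation}\label{norm}
\inf_{C\in\K}\|A+C\|=\max\{\|\sigma(A)\|_{\sup},\|\gamma(A)\|_{\sup}\}.
\end{equation}
Hence they extend to $\A$, and their common kernel is $\K$.

Let $\T_0$ be the C$^*$-algebra generated by the operators $h(D)_+$ with $h\in C_0(\R)$. The Cayley transform identifies it with the ideal in the Toeplitz algebra of the circle on which the symbol vanishes at one fixed point. By \cite[Chapter 7]{Dou}, $\K\subset\T_0$, and
\begin{equation}\label{toeplitz}
C_0(\R)\longrightarrow\T_0/\K,\qquad h\longmapsto h(D)_++\K,
\end{equation}
is an isomorphism.

\section{K-theory of the symbol algebra of a family}\label{ktheory}

Our setting is that of \cite[Section 2]{MSSf}. Let $Z\to Y$ be a fiber bundle with fiber $X$ over a compact Hausdorff space. Its structure group consists of the diffeomorphisms of $X$ which have the form $(x',x_n)\mapsto(\varphi(x'),x_n)$ for $x_n<1/2$. Thus $x_n$ is defined globally near $\partial Z$, and the doubles of the fibers $Z_y$ form a bundle $2Z=Z\cup Z^-$. We fix a continuous family of Riemannian metrics on the fibers. The notations $\partial Z$, $Z^\circ$, $T^*Z$, $S^*Z$ refer to fiberwise constructions. \emph{Smooth} means smooth along the fibers, with all derivatives continuous on the total space.

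The algebras $\A_y$ of the fibers form a locally trivial bundle, and $\ac$ is its C$^*$-algebra of continuous sections. These are the families $A_y\in\A_y$ which are norm continuous in local trivializations. If $Z$ is trivialized over an open set $U$, then $\rho(y)A_0$ belongs to $\ac$ for $\rho\in C_c(U)$ and $A_0\in\A$. We call such families \emph{elementary}, and use the same word for functions of this product form.

Let $\kc\subset\ac$ be the ideal of families of compact operators, and put
\[
\Sigma=\ac/\kc,\qquad V=S^*\partial Z.
\]
By \eqref{norm}, the pair $(\sigma,\gamma)$ identifies $\Sigma$ with a closed $*$-subalgebra of
\[
C(S^*Z)\oplus C\bigl(V,\mathcal L(L^2(\R_+))\bigr).
\]
We write the elements of $\Sigma$ as pairs $(a,w)$.

Let $N\subset S^*Z$ be the set of unit conormal vectors of the boundary. It has two points over each point of $\partial Z$. Sending $(x',\xi',\xi_n)$ to the direction of the covector $\xi'+\xi_n\,dx_n$ gives a homeomorphism
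\begin{equation}\label{VR}
V\times\R\;\cong\;S^*Z|_{\partial Z}\setminus N,
\end{equation}
and $N$ is approached as $\xi_n\to\pm\infty$. For $a\in C(S^*Z)$, regarded as homogeneous of degree zero, set
\[
W(a)(x',\xi')=a(x',0,\xi',D)_+,\qquad (x',\xi')\in V.
\]
Then $W(a)$ is norm continuous on $V$ and $\|W(a)\|\le\|a\|$. Every $(a,w)\in\Sigma$ has the following two properties, since they hold by \eqref{gamma} and \eqref{transmission} on a dense subalgebra of each $\A_y$:
\begin{itemize}
\item[(a)] $w-W(a)$ takes values in $\K$;
\item[(b)] $a$ has the same value at the two points of $N$ over each $x'\in\partial Z$.
\end{itemize}
The common value in (b) defines a homomorphism
\[
\lambda\colon\Sigma\longrightarrow C(\partial Z),
\]
whose kernel we denote by $J$.

\begin{lemma}\label{quant}
If $a\in C(S^*Z)$ vanishes on $N$, then $(a,W(a))\in J$.
\end{lemma}

\begin{proof}
The map $a\mapsto(a,W(a))$ is linear and continuous, and $J$ is closed. By a partition of unity on $Y$ and uniform approximation, it suffices to treat an elementary function $a=\rho(y)a_0$, where $a_0\in C^\infty(S^*X)$ vanishes near the conormal vectors. Extend $a_0$ smoothly to $S^*2X$, keeping this property, and quantize it with a partition of unity. The full symbol of the resulting operator $P$ has order $-\infty$ in a conic neighborhood of the conormal vectors, so both sides of \eqref{transmission} are zero. Hence $\rho(y)P_+\in\ac$, and its symbols are $a$ and $W(a)$.
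\end{proof}

\begin{definition}
Let $B\subset C(S^*Z)$ be the algebra of functions whose restriction to $S^*Z|_{\partial Z}$ is the pullback of a function on $\partial Z$. Denoting the latter by $a|_{\partial Z}$, we put
\[
\iota\colon B\longrightarrow\Sigma,\qquad \iota(a)=(a,\;a|_{\partial Z}\cdot1).
\]
\end{definition}

To see that $\iota(a)\in\Sigma$, extend $a|_{\partial Z}$ to $f\in C(Z)$ and write
\begin{equation}\label{split}
a=f+a',\qquad a'\in C_0(S^*Z^\circ).
\end{equation}
Then $\iota(f)$ is the class of multiplication by $f$, and $\iota(a')=(a',0)$ lies in $\Sigma$ by Lemma~\ref{quant}. Clearly $\iota$ is an injective unital $*$-homomorphism.

\begin{remark}\label{dagger}
In \cite{MSSf} the embedding is described through the algebra $\ac^\dagger$ of families with values in $\A_y^\dagger$, the C$^*$-algebra generated by the operators $P_+$ with interior symbol in the fiber $B_y$ of $B$. The classes of these generators lie in $\iota(B_y)$ by \eqref{gamma}. They are dense there by \eqref{split}, and the generators include the smoothing operators. So $\A_y^\dagger$ is the preimage of $\iota(B_y)$, and $\iota$ is the embedding $B\cong\ac^\dagger/\kc\subset\ac/\kc$ of \cite{MSSf}.
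\end{remark}

\begin{proposition}\label{exact}
The following sequence is exact:
\[
0\longrightarrow C_0(S^*Z^\circ)\stackrel{\iota}{\longrightarrow}J\stackrel{\gamma}{\longrightarrow}C(V,\T_0)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Let $(a,w)\in J$. As $a$ vanishes on $N$, each function $a(x',0,\xi',\cdot)$ belongs to $C_0(\R)$. By (a) and $\K\subset\T_0$, the values of $w$ lie in $\T_0$.

If $w=0$, then $W(a)$ has compact values by (a). By \eqref{toeplitz}, $a$ vanishes on the set \eqref{VR}, hence over all of $\partial Z$. So $(a,w)\in\iota(C_0(S^*Z^\circ))$. Conversely, $\gamma\iota$ is zero on $C_0(S^*Z^\circ)$.

Let $g\in C(V)$ and $h\in C_0(\R)$. By \eqref{VR}, $g\otimes h$ is a continuous function on $S^*Z|_{\partial Z}$ vanishing on $N$. Extend it to $a\in C(S^*Z)$. Lemma~\ref{quant} shows that $W(a)=g\otimes h(D)_+$ belongs to the C$^*$-algebra $\gamma(J)$. These elements generate $C(V)\otimes\T_0=C(V,\T_0)$.
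\end{proof}

\begin{theorem}\label{Kiso}
The map $\iota_*\colon K_i(B)\to K_i(\Sigma)$ is an isomorphism for $i=0,1$.
\end{theorem}

\begin{proof}
Consider the commutative diagram with exact rows
\[
\begin{CD}
0@>>>C_0(S^*Z^\circ)@>>>B@>>>C(\partial Z)@>>>0\\
@.@VV{\iota}V@VV{\iota}V@|@.\\
0@>>>J@>>>\Sigma@>{\lambda}>>C(\partial Z)@>>>0.
\end{CD}
\]
The K-theory of $C(V,\T_0)$ vanishes by Bott periodicity, see Proposition~\ref{bott}. By Proposition~\ref{exact}, the left vertical arrow therefore induces isomorphisms in K-theory. The five lemma gives the same for the middle arrow.
\end{proof}

\section{The index theorem for families}\label{index}

A family $A\in M_k(\ac)$ consists of Fredholm operators if and only if its symbols are pointwise invertible, that is, if and only if its class in $M_k(\Sigma)$ is invertible. It then defines an element of $K_1(\Sigma)$.

We recall the index bundle of Atiyah \cite{A} and J\"anich \cite{J}, as used in \cite[Section 2]{AS}. For a Fredholm family $A$ one can choose continuous sections $s_1,\dots,s_m$ of the target bundle of Hilbert spaces such that all the maps
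\[
\tilde A_y(u,c)=A_yu+\textstyle\sum_jc_js_j(y),\qquad c\in\C^m,
\]
are onto. Their kernels form a vector bundle, and the \emph{analytic index} is
\[
\ind_aA=[\ker\tilde A]-[Y\times\C^m]\in K(Y).
\]
It is independent of the choices, additive under direct sums, zero on invertible families, and invariant under homotopies and compact perturbations. It thus gives a homomorphism $\ind_a\colon K_1(\Sigma)\to K(Y)$.

For the topological index we use K-theory with compact supports. Its elements are represented by triples $(E_1,E_2,q)$, where $q\colon E_1\to E_2$ is a bundle map which is invertible outside a compact set. Regard $a\in GL_k(B)$ as a homogeneous function on $\{|\xi|\ge1\}$. Extend it to a continuous matrix function $\tilde a$ on $T^*Z$ which is independent of $\xi$ over $\partial Z$. Then $\tilde a$ is invertible outside a compact subset of $T^*Z^\circ$, and we set
\[
\beta[a]=[\C^k,\C^k,\tilde a]\in K(T^*Z^\circ).
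\]
This is the standard description \cite[Chapter II]{Kar} of the connecting map $\beta$ used in \cite{MSSf}, that of the extension
\[
0\longrightarrow C_0(T^*Z^\circ)\longrightarrow C(B^*Z/{\sim})\longrightarrow B\longrightarrow0,
\]
where $B^*Z/{\sim}$ is the ball bundle with each ball over $\partial Z$ collapsed to a point.

Let $e_*\colon K(T^*Z^\circ)\to K(T^*2Z)$ be extension by zero. If a triple on $T^*2Z$ is invertible outside a compact subset of $T^*Z^\circ$, then its class is the image under $e_*$ of the class of its restriction. Finally, let $\indAS\colon K(T^*2Z)\to K(Y)$ be the topological index of Atiyah and Singer.

\begin{definition}\label{indt}
The \emph{topological index} is the homomorphism
\[
\ind_t=\indAS\circ e_*\circ\beta\circ\iota_*^{-1}\colon K_1(\Sigma)\longrightarrow K(Y).
\]
\end{definition}

By Remark~\ref{dagger}, this is the definition given in \cite{MSSf}. We shall apply the following result to $2Z$.

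\begin{theorem}[{\cite[Theorem (3.1)]{AS}}]\label{AS}
Let $Q$ be a continuous family of elliptic pseudodifferential operators, acting between smooth vector bundles over a bundle of closed manifolds with compact base. Then $\ind_aQ=\indAS[\sigma(Q)]$, where $[\sigma(Q)]$ is the class of any continuous bundle map on the fiberwise cotangent bundle which equals the principal symbol for large $|\xi|$.
\end{theorem}

In \cite{AS}, continuity refers to the operator norms on all Sobolev spaces. It holds for smooth bundle maps and, by \cite[Proposition (1.3)]{AS}, for elementary families of pseudodifferential operators. By elliptic regularity, the analytic index may be computed on smooth sections or on $L^2$-sections.

\begin{theorem}\label{main}
We have $\ind_a=\ind_t$ on $K_1(\ac/\kc)$. In particular, $\ind_aA=\ind_tA$ for every family $A\in M_k(\ac)$ of Fredholm operators.
\end{theorem}

\begin{proof}
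By Theorem~\ref{Kiso} it suffices to show that
\[
\ind_a\iota_*[a]=\indAS e_*\beta[a]\qquad\text{for all }a\in GL_k(B).
\]
We choose a representative, extend it to the double, and read off the symbol class.

\emph{Step} 1. A small perturbation of $a$ does not change $[a]\in K_1(B)$. Approximating the two terms in \eqref{split} by finite sums of smooth elementary functions, we may assume that
\[
a=f+\sigma(P).
\]
Here $f\colon Z\to M_k(\C)$ is smooth, and $P$ is a finite sum of elementary families of pseudodifferential operators of order zero with Schwartz kernels compactly supported in $X^\circ\times X^\circ$. The family $A=f+P$ has class $\iota(a)$.

Over $\partial Z$ we have $f=a$, so $f$ is invertible near $\partial Z$. Take a smooth function $\chi$ on $Z$ which is $0$ for $x_n\le\varepsilon$ and $1$ outside $\{x_n<2\varepsilon\}$. For small $\varepsilon>0$ we have $P\chi=P$, and $f$ is invertible wherever $\chi\ne1$.

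\emph{Step} 2. The bundle map
\[
j\colon Z\times\C^k\longrightarrow Z\times(\C^k\oplus\C^k),\qquad j(u)=(\chi u,fu),
\]
is injective at every point, and its range near $\partial Z$ is $0\oplus\C^k$. We therefore obtain a smooth subbundle $L\subset 2Z\times\C^{2k}$ by setting
\[
L=\operatorname{range}j\ \text{ over }Z,\qquad L=0\oplus\C^k\ \text{ over }Z^-.
\]
The orthogonal projection onto $L$ is smooth, and nearby projections have canonically isomorphic ranges. Hence $L$ is locally a product over $Y$. After splitting $Y$ into finitely many open and closed sets, which we may treat separately, its restrictions to the fibers are all isomorphic, as \cite[Definition (1.2)]{AS} requires.

Extend $P$ by zero to $2Z$, and define
\[
Q\colon L^2(2Z_y,L)\longrightarrow L^2(2Z_y,\C^k),\qquad Q(v,w)=Pv+w.
\]
This is a continuous family of pseudodifferential operators in the sense of Theorem~\ref{AS}. Split both spaces into the sections over $Z_y$ and those over $Z_y^-$. Trivialize $L$ by $j$ over $Z$ and by $w\mapsto(0,w)$ over $Z^-$. Since
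\[
Q(ju)=P\chi u+fu=Au,\qquad Q(0,w)=w,
\]
these identifications turn $Q$ into $A\oplus1$. In particular, $Q$ is Fredholm and $\ind_aQ=\ind_aA$.

\emph{Step} 3. Put $\tilde p=\min\{|\xi|,1\}\,\sigma(P)$ on $T^*Z$ and $\tilde p=0$ on $T^*Z^-$. The bundle map $q(v,w)=\tilde p\,v+w$ from the pullback of $L$ to $\C^k$ equals $\sigma(Q)$ for large $|\xi|$. Over $Z^-$ it is the isomorphism $(0,w)\mapsto w$. Over $Z$ we have $q\circ j=f+\tilde p$, which is an admissible choice of $\tilde a$. Thus $q$ is invertible outside a compact subset of $T^*Z^\circ$, and its restriction to $T^*Z^\circ$ represents $\beta[a]$. It follows that $Q$ is elliptic and $[\sigma(Q)]=e_*\beta[a]$. Theorem~\ref{AS} now gives
\[
\ind_a\iota_*[a]=\ind_aA=\ind_aQ=\indAS e_*\beta[a].\qedhere
\]
\end{proof}

\section{General vector bundles}\label{bundles}

Let $E\to Z$ and $F\to\partial Z$ be smooth Hermitian vector bundles which, together with $Z$, are locally products over $Y$, as in \cite[Section 4]{MSSf}. Let $\ac(E,F)$ be the algebra of continuous families in the norm closure of the operators
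\[
\begin{pmatrix}P_++G&K\\T&S\end{pmatrix}\quad\text{on}\quad L^2(Z_y,E)\oplus L^2(\partial Z_y,F)
\]
of order and class zero. Here $K$ is a potential operator, $T$ a trace operator, and $S$ a pseudodifferential operator on the boundary. Let $\Sigma(E,F)$ be the quotient by the compact families. The boundary symbol is now a $2\times2$ matrix, and \eqref{norm} holds as before. We assume that $E$ nowhere has rank zero. This can always be arranged by adding a trivial line bundle on which the operator acts as the identity.

Let $B(E)$ be the algebra of continuous endomorphisms of the pullback of $E$ to $S^*Z$ which over $\partial Z$ depend on the base point only. The map $\beta\colon K_1(B(E))\to K(T^*Z^\circ)$ is defined as before, with $E^k$ in place of $\C^k$.

Finitely many smooth elementary sections of $E^*$ embed $E$ in a trivial bundle $Z\times\C^r$. A change of Hermitian metric does not change the topological algebras or the indices, so we give $E$ the induced metric. With the orthogonal projection $p_E$ onto $E$, and with $p=\diag(1,0)\in\Sigma(E,F)$, we have
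\begin{equation}\label{corners}
B(E)=p_EM_r(B)p_E,\qquad p_EM_r(\Sigma)p_E=\Sigma(E,0)=p\,\Sigma(E,F)\,p.
\end{equation}
Hence $\iota$ induces an embedding $\iota\colon B(E)\to\Sigma(E,F)$ into the upper left corner.

\begin{theorem}\label{general}
The map $\iota_*\colon K_i(B(E))\to K_i(\Sigma(E,F))$ is an isomorphism for $i=0,1$. On $K_1(\Sigma(E,F))$ we have
\[
\ind_a=\indAS\circ e_*\circ\beta\circ\iota_*^{-1}.
\]
\end{theorem}

\begin{proof}
We first check that the three corners in \eqref{corners} are full, meaning that the projections lie in no proper ideal. Since $p_E$ vanishes nowhere, it is full in $M_r(C(Z))$, hence also in $M_r(B)$ and $M_r(\Sigma)$.

For $p$, choose finitely many smooth sections $s$ of $\Hom(F,E|_{\partial X})$ on the typical fiber which at no point have a common kernel. For each of them take a potential operator of order zero with boundary symbol
\[
v\longmapsto|\xi'|^{1/2}e^{-|\xi'|x_n}s(x')v.
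\]
Multiplying by a partition of unity on $Y$, we obtain finitely many elementary families $K_l$ of potential operators whose boundary symbols have no common kernel at any point of $V$. Both symbols of $p+\sum_lK_l^*K_l$ are then invertible, so this element is invertible in $\Sigma(E,F)$. As $K_l=pK_l$, it lies in the ideal generated by $p$. Thus $p$ is full.

By Proposition~\ref{morita}, the inclusions of the three corners induce isomorphisms in K-theory. Together with Theorem~\ref{Kiso}, this proves the first assertion.

Now let $a\in GL_k(B(E))$, and let $A\in M_k(\ac(E,0))$ have class $\iota(a)$. The element $\iota_*[a]\in K_1(\Sigma(E,F))$ is represented by $A\oplus1_{F^k}$. The family $A\oplus1_{(E^\perp)^k}\in M_{kr}(\ac)$ has class $\iota(a\oplus1)$. Identity summands change neither the analytic index nor the difference class. Theorem~\ref{main} therefore yields
\[
\ind_a\iota_*[a]=\ind_a\bigl(A\oplus1_{(E^\perp)^k}\bigr)=\indAS e_*\beta[a\oplus1]=\indAS e_*\beta[a].\qedhere
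\]
\end{proof}

\appendix
\section{Two facts from K-theory}

The first is Bott periodicity in the form given by Atiyah \cite{A2} and Cuntz \cite{C}.

\begin{proposition}\label{bott}
For every compact Hausdorff space $V$, $K_*(C(V,\T_0))=0$.
\end{proposition}

\begin{proof}
By \eqref{toeplitz} there is an extension
\[
0\longrightarrow C(V,\K)\longrightarrow C(V,\T_0)\longrightarrow C_0(V\times\R)\longrightarrow0.
\]
The product with a generator $b$ of $K_1(C_0(\R))$ is the Bott isomorphism from $K_i(C(V))$ to $K_{i+1}(C_0(V\times\R))$. We may take for $b$ the class of the symbol of the unilateral shift, which has index $-1$. The connecting maps then send $x\times b$ to $\pm x$. Both are therefore bijective, and the six-term sequence gives the claim.
\end{proof}

The second is Morita invariance, see for instance \cite[Section 1]{Pa}.

\begin{proposition}\label{morita}
If $p$ is a full projection in a unital C$^*$-algebra $D$, then the inclusion $pDp\to D$ induces isomorphisms in K-theory.
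\end{proposition}

\begin{proof}
Since $DpD=D$, the functor $M\mapsto M\otimes_{pDp}pD$ is an equivalence between the categories of finitely generated projective modules. This settles $K_0$. The same argument for $C(S^1,D)$, whose $K_0$-group is naturally $K_0(D)\oplus K_1(D)$, settles $K_1$.
\end{proof}

\end{document}
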